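# Non-factorizable Gluonic Corrections to the Effective Weak Chiral Lagrangian to $\mathcal O(p^4)$ in the Chiral Quark Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete non-factorizable gluon-condensate part of the $\Delta S=1,2$ effective weak chiral Lagrangian to order $\mathcal O(p^4)$ in the chiral quark model. All four-quark operators, external fields and current quark masses are included. In the chiral limit, splitting the gluon field into self-dual and anti-self-dual parts reduces the quark loop to a single heat kernel term. We give in closed form the corrections to the 22 octet low energy constants of nonleptonic and radiative kaon decays, and to the 27-plet. The anomalous couplings receive corrections comparable to their factorized values. The left-left operators leave the $K\to3\pi$ combinations $N_1+N_2$ and $N_3$ unchanged.

## I. Introduction

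Nonleptonic kaon decays are governed by four-quark operators whose Wilson coefficients are known from perturbative QCD [1]. Chiral perturbation theory describes their matrix elements by low energy constants (LECs). At order $\mathcal O(p^2)$ the $\Delta T=1/2$ rule appears as a large ratio $g_8/g_{27}$. At order $\mathcal O(p^4)$ there are more constants than the data can fix [2,3]. At leading order in $1/N_c$ they follow from the strong Lagrangian by factorization [3,4]. This approximation misses the $\Delta T=1/2$ rule, so the non-factorizable terms are needed.

Franz, Kim and Goeke [5] obtained the $\mathcal O(p^4)$ weak Lagrangian of the chiral quark model ($\chi$QM) at orders $N_c^2$ and $N_c$, in the chiral limit and without external fields. Their $\mathcal O(N_c)$ terms come from the color Fierz rearrangement. They left out the exchange of soft gluons between the two quark loops, which is also of order $N_c$. At $\mathcal O(p^2)$ this exchange was computed by Pich and de Rafael [6] and by Antonelli *et al.* [7], and it is larger than the Fierz term.

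At $\mathcal O(p^4)$ only parts of it are known. Bruno and Prades [8] treated the non-anomalous radiative octet terms in the chiral limit. Bertolini *et al.* [9] computed the $K\to\pi\pi$ and $K^0$–$\bar K^0$ matrix elements. Lashin's study of $K\to3\pi$ [10] left the $\mathcal O(p^4)$ counterterms for future work. The anomalous couplings have been estimated from factorization [11] and from resonance exchange [12]. To our knowledge, the gluon-condensate terms have not been calculated for them or for the four-derivative LECs of Ref. [5].

In this paper we calculate the whole non-factorizable $\mathcal O(p^4)$ Lagrangian at first order in the gluon condensate. We recover four radiative couplings of Ref. [8] and the relevant chiral-limit form factors of Ref. [9]. We differ from these papers in the coupling $N_{17}$ and in some quark mass terms, and we give independent checks in both cases.

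Section II gives the effective chiral action in a soft gluon field, and Section III relates it to the four-quark operators. Section IV recovers the known $\mathcal O(p^2)$ result. Section V contains the $\mathcal O(p^4)$ Lagrangian, its LECs and the comparison with earlier work. We conclude in Section VI.

## II. Chiral quark model in a soft gluon field

In two-component notation the Euclidean action is

$$
S=\int d^4x\,(\bar\psi_R,\bar\psi_L)\begin{pmatrix}MU+\mathcal M&\bar\sigma_\mu(\partial_\mu-ir_\mu-iA_\mu)\\ \sigma_\mu(\partial_\mu-il_\mu-iA_\mu)&MU^\dagger+\mathcal M^\dagger\end{pmatrix}\begin{pmatrix}\psi_L\\ \psi_R\end{pmatrix}.\tag{1}
$$

Here $M$ is the constituent mass, $U$ the Goldstone field, $\mathcal M$ the current mass matrix, and $l_\mu,r_\mu$ are traceless external fields. The gluon field $A_\mu=g_sA^a_\mu T^a$ has field strength $G_{\mu\nu}$. We need the quark loop to first order in a constant $G_{\mu\nu}$. Only one color direction enters at this order, so $G_{\mu\nu}$ can be treated as a number.

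Let $F^L_{\mu\nu}=\partial_\mu l_\nu-\partial_\nu l_\mu-i[l_\mu,l_\nu]$, and let $F^R=U^\dagger F(r)U$ be the rotated field strength of $r_\mu$. We define

$$
\begin{gathered}
L_\mu=iU^\dagger(\partial_\mu U-ir_\mu U+iUl_\mu),\qquad C_{\mu\nu}=i[L_\mu,L_\nu],\qquad f_\pm=F^L\pm F^R,\\
D_\mu X=\partial_\mu X-i[l_\mu,X],\qquad D^R_\mu X=D_\mu X-i[L_\mu,X],\\
h_{\mu\nu}=D_\mu L_\nu+D_\nu L_\mu,\qquad E=D_\mu L_\mu,\qquad m=U^\dagger\mathcal M,\qquad m_\pm=m\pm m^\dagger .
\end{gathered}
$$

These fields satisfy

$$
D_\mu L_\nu-D_\nu L_\mu=C_{\mu\nu}-f_{-\mu\nu}.\tag{2}
$$

We write $X\cdot Y=X_{\mu\nu}Y_{\mu\nu}$ and $\tilde X_{\mu\nu}=\frac12\epsilon_{\mu\nu\alpha\beta}X_{\alpha\beta}$. The flavor trace is $\langle\ \rangle$, and $\mathrm{sp}$ is half the spin trace.

After the rotation $\psi_R\to U\psi_R$, the diagonal entries in Eq. (1) are $M+m$ and $M+m^\dagger$. The off-diagonal entries are $i\hat q$ and $i\hat p$, where

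$$
\hat p=\sigma_\mu(P_\mu+\tfrac12L_\mu),\qquad \hat q=\bar\sigma_\mu(P_\mu-\tfrac12L_\mu),\qquad P_\mu=-i\partial_\mu-l_\mu-\tfrac12L_\mu-A_\mu .
$$

Integrating out the quarks gives, to first order in $m$,

$$
S_{\rm eff}=-{\rm Tr}\ln(\hat p\hat q+M^2)-M\,{\rm Tr}\left[m^\dagger(\hat p\hat q+M^2)^{-1}+m(\hat q\hat p+M^2)^{-1}\right].\tag{3}
$$

The Jacobian of the rotation and the other terms of dimension four affect only the $\mathcal O(p)$ current. We determine that current separately in Section IV.

Put $\sigma_\mu\bar\sigma_\nu=\delta_{\mu\nu}+\Sigma_{\mu\nu}$ and orient $\epsilon$ so that $\tilde\Sigma=-\Sigma$. Then

$$
\Sigma_{\mu\rho}\Sigma_{\nu\tau}=\delta_{\mu\tau}\delta_{\rho\nu}-\delta_{\mu\nu}\delta_{\rho\tau}+\epsilon_{\mu\rho\nu\tau}+\delta_{\rho\nu}\Sigma_{\mu\tau}+\delta_{\mu\tau}\Sigma_{\rho\nu}-\delta_{\mu\nu}\Sigma_{\rho\tau}-\delta_{\rho\tau}\Sigma_{\mu\nu}.\tag{4}
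$$

Completing the square, as in the second-order treatment of axial couplings [13], gives $\hat p\hat q=\Pi^2+V$ with

$$
\Pi_\mu=P_\mu-\tfrac12\Sigma_{\mu\rho}L_\rho,\qquad V=\tfrac12(iE+L^2)+\tfrac i4\,\Sigma\cdot(f_++2G).\tag{5}
$$

The curvature is $[\Pi_\mu,\Pi_\nu]=i\Omega_{\mu\nu}$ with $\Omega=G+H$. In terms of $\nabla=\frac12(D+D^R)$,

$$
H_{\mu\nu}=\tfrac12f_{+\mu\nu}+\tfrac14C_{\mu\nu}+\tfrac12(\Sigma_{\nu\rho}\nabla_\mu L_\rho-\Sigma_{\mu\rho}\nabla_\nu L_\rho)-\tfrac i4[\Sigma_{\mu\rho}L_\rho,\Sigma_{\nu\tau}L_\tau].\tag{6}
$$

The diagonal heat kernel of $\Pi^2+V$ has the expansion $(4\pi t)^{-2}\sum_nb_nt^n$. With $\mathcal D_\mu=i[\Pi_\mu,\,\cdot\,]$, the standard coefficients are [14]

$$
\begin{aligned}
b_1&=-V,\qquad b_2=\tfrac12V^2-\tfrac16\mathcal D^2V-\tfrac1{12}\Omega\cdot\Omega,\\
{\rm tr}\,b_3&={\rm tr}\left[-\tfrac16V^3-\tfrac1{12}(\mathcal D_\mu V)^2+\tfrac1{12}V\,\Omega\cdot\Omega+\tfrac1{60}(\mathcal D_\mu\Omega_{\mu\nu})^2+\tfrac i{90}\Omega_{\mu\nu}\Omega_{\nu\rho}\Omega_{\rho\mu}\right],
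\end{aligned}\tag{7}
$$

the last up to total derivatives. The part of the first term of Eq. (3) that is linear in $G$ and of order $p^4$ comes entirely from $(16\pi^2M^2)^{-1}\int{\rm tr}\,b_3$.

By linearity we may treat the two duality components of $G$ separately. For self-dual $G$ the spin coupling $\Sigma\cdot G$ vanishes, a simplification familiar from instanton calculations [15]. Then $G$ enters only through undifferentiated factors of $\Omega$. The linear term of $\Omega^3$ vanishes by cyclicity of the trace. Hence only $\frac16{\rm tr}(V\,G\cdot H)$ remains.

For self-dual $G$ the matrix $\Theta_{\rho\tau}=G_{\mu\rho}\Sigma_{\mu\tau}$ is symmetric and traceless in $\rho,\tau$. Equation (4) gives

$$
\begin{aligned}
G_{\mu\nu}\Sigma_{\mu\rho}\Sigma_{\nu\tau}&=-3G_{\rho\tau}+2\Theta_{\rho\tau},\\
G\cdot H&=G\cdot(\tfrac12f_++C)-\tfrac12\Theta_{\rho\tau}\left(h_{\rho\tau}+i\{L_\rho,L_\tau\}\right),\\
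{\rm sp}(\Sigma\cdot f_+\,\Theta_{\rho\tau})&=-2G_{\mu\rho}f_{+\mu\tau}-2G_{\mu\tau}f_{+\mu\rho}+\delta_{\rho\tau}\,G\cdot f_+ .
\end{aligned}
$$

On multiplying by $V$, the terms $E\,G\cdot f_+$ cancel, and

$$
{\rm sp}\langle V\,G\cdot H\rangle=\tfrac12G_{\mu\nu}\left\langle(f_++C)_{\mu\nu}L^2-f_{+\mu\tau}\{L_\nu,L_\tau\}+if_{+\mu\tau}h_{\nu\tau}+iC_{\mu\nu}E\right\rangle .
$$

The anti-self-dual case follows by parity, which reverses $\epsilon$, $L$, $h$ and $E$. For arbitrary $G$ we therefore obtain

$$
\begin{aligned}
S^{(0)}_G=\frac1{96\pi^2M^2}\int d^4x\,\Big[&G_{\mu\nu}\left\langle(f_++C)_{\mu\nu}L^2-f_{+\mu\tau}\{L_\nu,L_\tau\}\right\rangle\\
&+i\tilde G_{\mu\nu}\left\langle f_{+\mu\tau}h_{\nu\tau}+C_{\mu\nu}E\right\rangle\Big].
\end{aligned}\tag{8}
$$

In the mass term of Eq. (3), ${\rm sp}\,b_1$ contains no $G$, so we need $b_2/(16\pi^2M^2)$. For arbitrary $G$, the linear parts of the three terms of ${\rm sp}\,b_2$ are, in the order of Eq. (7),

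$$
\tfrac14(G-\tilde G)\cdot f_+,\qquad \tfrac16(G-\tilde G)\cdot C,\qquad -\tfrac1{12}\left[G\cdot f_++(G+\tilde G)\cdot C\right].
$$

Adding them, and using parity for $\hat q\hat p$, we find

$$
S_G^{(m)}=-\frac1{96\pi^2M}\int d^4x\;G\cdot\langle m\,\Xi_++m^\dagger\Xi_-\rangle,\qquad \Xi_\pm=2f_++C\pm3(\tilde f_++\tilde C).\tag{9}
$$

Equations (8) and (9) are ultraviolet finite. As for the finite terms in Ref. [5], no cutoff is applied to them.

## III. Effective weak chiral action

The weak Lagrangian is $-\frac{G_F}{\sqrt2}V_{ud}V_{us}^*\sum_ic_iQ_i+{\rm h.c.}$ [1]. With $(\bar ab)_{L,R}=2\bar a_{L,R}\gamma_\mu b_{L,R}$, the operators are

$$
Q_2=(\bar su)_L(\bar ud)_L,\qquad Q_{3,5}=(\bar sd)_L\sum_q(\bar qq)_{L,R},\qquad Q_{9,7}=\tfrac32(\bar sd)_L\sum_qe_q(\bar qq)_{L,R}.
$$

The operators $Q_1,Q_4,Q_6,Q_8,Q_{10}$ are the color-crossed versions of $Q_2,Q_3,Q_5,Q_7,Q_9$, and $Q_{\Delta S=2}=(\bar sd)_L(\bar sd)_L$. We use four-dimensional Fierz identities, as in Ref. [5]. The left-left operators then combine into $d_3Q_3+d_4Q_4+d_{27}Q_{27}$, where $Q_{27}=Q_1+\frac23Q_2-\frac13Q_3$ and

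$$
\begin{aligned}
d_3&=\tfrac35c_1-\tfrac25c_2+c_3+\tfrac25c_9-\tfrac35c_{10},\\
d_4&=-\tfrac25c_1+\tfrac35c_2+c_4-\tfrac35c_9+\tfrac25c_{10},\\
d_{27}&=\tfrac35(c_1+c_2)+\tfrac9{10}(c_9+c_{10}).
\end{aligned}\tag{10}
$$

Let $J_\mu$, $J^R_\mu$, $\mathcal S_+$ and $\mathcal S_-$ be the derivatives of $S_{\rm eff}$ with respect to $l_\mu$, $U^\dagger r_\mu U$, $m$ and $m^\dagger$, taken as matrices in color and flavor. The expectation value of $\bar\psi_L\sigma_\mu\Lambda\psi_L$, for example, is $i\,{\rm tr}_c\langle\Lambda J_\mu\rangle$.

In a fixed background, Wick's theorem expresses each $Q_i$ as a product of two such matrices. The products of their color-singlet parts form the factorizable Lagrangian, including the Fierz terms of Ref. [5]. Gluons attached to a single loop only change the strong couplings in that part [16]. The products of the color-octet parts are the non-factorizable terms.

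From now on $J$, $J^R$ and $\mathcal S_\pm$ denote the octet parts. With $\lambda_{ab}=\delta_{a3}\delta_{b2}$ and $\hat Q=U^\dagger{\rm diag}(e_q)U$, the non-factorizable terms are

$$
\begin{aligned}
Q_3&\to-4\,{\rm tr}_c\langle\lambda J_\mu J_\mu\rangle,&\quad Q_4&\to-4\,{\rm tr}_c\big(\langle\lambda J_\mu\rangle\langle J_\mu\rangle\big),\\
Q_5&\to-8\,{\rm tr}_c\langle\lambda\mathcal S_+\mathcal S_-\rangle,&Q_6&\to-4\,{\rm tr}_c\big(\langle\lambda J_\mu\rangle\langle J^R_\mu\rangle\big),\\
Q_7&\to-12\,{\rm tr}_c\langle\lambda\mathcal S_+\hat Q\mathcal S_-\rangle,&Q_8&\to-6\,{\rm tr}_c\big(\langle\lambda J_\mu\rangle\langle\hat QJ^R_\mu\rangle\big),\\
Q_{27}&\to-4\,{\rm tr}_c\,(J_\mu,J_\mu)_{27},&Q_{\Delta S=2}&\to-4\,{\rm tr}_c\big(\langle\lambda J_\mu\rangle\langle\lambda J_\mu\rangle\big).
\end{aligned}\tag{11}
$$

Here $(X,Y)_{27}$ is the symmetric bilinear form with

$$
(X,X)_{27}=X_{23}X_{11}+\tfrac23X_{13}X_{21}-\tfrac13X_{23}\langle X\rangle .
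$$

Each octet factor contains at least one $G$. The linear terms of Section II therefore give the full coefficient of the dimension-four condensate. The vacuum average is

$$
{\rm tr}_c\,G_{\mu\nu}G_{\alpha\beta}\to\frac{\pi^2}6\left\langle\frac{\alpha_s}\pi GG\right\rangle(\delta_{\mu\alpha}\delta_{\nu\beta}-\delta_{\mu\beta}\delta_{\nu\alpha}).\tag{12}
$$

We shall use the two parameters

$$
\delta_G=\frac{N_c\langle\frac{\alpha_s}\pi GG\rangle}{32\pi^2f_\pi^4},\qquad \xi=\frac{f_\pi^2\,\delta_G}{18N_cM^2}=\frac{\langle\frac{\alpha_s}\pi GG\rangle}{576\pi^2f_\pi^2M^2}.\tag{13}
$$

## IV. Lowest order $p^2$

As in Ref. [11], we use the chirally covariant currents. At order $p$ the only possible terms in $J_\mu$ are then $G_{\mu\rho}L_\rho$ and $\tilde G_{\mu\rho}L_\rho$.

Their coefficients follow from Eq. (9), because Eq. (1) depends only on the sum $MU+\mathcal M$. To first order in $\theta$, the choice $U=1+i\theta$, $\mathcal M=0$ is equivalent to $U=1$, $m_-=2iM\theta$. In the second form, varying Eq. (9) gives $J_\mu=-\frac i{8\pi^2}\tilde G_{\mu\rho}\partial_\rho\theta$. In the first form $L_\rho=-\partial_\rho\theta$. Together with parity this gives

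$$
J_\mu=J^R_\mu=\frac i{8\pi^2}\tilde G_{\mu\rho}L_\rho+\mathcal O(p^3).\tag{14}
$$

The densities $\mathcal S_\pm$ start at order $p^2$ and do not contribute yet.

On passing to Minkowski space, each contracted pair of indices gives a factor $-1$. Equations (11), (12) and (14) then yield

$$
\Delta g_8=-\frac{\delta_G}{N_c}\,d_3,\qquad \Delta g_{27}=-\frac{\delta_G}{N_c}\,d_{27}\tag{15}
$$

for the coefficients of $f_\pi^4\langle\lambda L_\mu L^\mu\rangle$ and $f_\pi^4(L_\mu,L^\mu)_{27}$. This is the result of Refs. [6,7], and it checks our normalization.

## V. Next-to-leading order $\mathcal O(p^4)$

### A. The color-octet current

At order $p^4$ the $\mathcal O(p^3)$ current always multiplies Eq. (14), so only one projection of it is needed. Write its terms as $\frac i{8\pi^2}(\tilde G_{\alpha\beta}T_{\mu\alpha\beta}+G_{\alpha\beta}T'_{\mu\alpha\beta})$. Under the average (12) they act as the shift $L_\rho\to L_\rho+K_\rho$ in Eq. (14), where

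$$
K_\rho=\tfrac13(T_{\mu\mu\rho}-T_{\mu\rho\mu})-\tfrac13\epsilon_{\rho\mu\alpha\beta}T'_{\mu\alpha\beta}.\tag{16}
$$

A variation $\delta l_\mu=\eta_\mu$ induces

$$
\delta L_\mu=-\eta_\mu,\qquad\delta f_{+\mu\nu}=D_\mu\eta_\nu-D_\nu\eta_\mu,\qquad\delta(D_\mu L_\nu)=-D_\mu\eta_\nu-i[\eta_\mu,L_\nu].
$$

Applied to the $\tilde G$ terms of Eqs. (8) and (9), this gives

$$
\begin{aligned}
12M^2T_{\mu\alpha\beta}={}&-D_\alpha h_{\beta\mu}+\delta_{\mu\alpha}D_\tau h_{\beta\tau}+D^R_\beta f_{+\alpha\mu}+\delta_{\mu\beta}D^R_\tau f_{+\alpha\tau}\\
&+D^R_\mu C_{\alpha\beta}-2i\delta_{\mu\alpha}[L_\beta,E]+6iM\delta_{\mu\alpha}D^R_\beta m_- .
\end{aligned}
$$

Their contribution to $18M^2K_\rho$ is

$$
D_\tau h_{\tau\rho}+D_\rho E+D^R_\tau(2f_++C)_{\tau\rho}-3i[L_\rho,E]+9iMD^R_\rho m_- .
$$

Equation (2) and $[D_\tau,D_\rho]X=-i[F^L_{\tau\rho},X]$ allow us to eliminate $h$:

$$
D_\tau h_{\tau\rho}=2D_\rho E-2i[F^L_{\tau\rho},L_\tau]+D_\tau(C-f_-)_{\tau\rho}.
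$$

Only the totally antisymmetric part of $T'$ matters. The $m_+$ term of Eq. (9) has none, since its variation is proportional to $\delta_{\mu\alpha}$. In the first line of Eq. (8), only the variations of $L^2$ and $L_\tau$ contribute. The others contain a Kronecker symbol or are symmetric in two indices. Up to such terms,

$$
12M^2T'_{\mu\alpha\beta}=i\{(2f_++C)_{\alpha\beta},L_\mu\}.
$$

We now pass to Minkowski space, where a fully contracted Euclidean $\epsilon$ becomes $i\epsilon^{\mu\nu\alpha\beta}$. With this orientation the anomalous part [11] of the singlet current, normalized as $L^\rho+\dots$, reads

$$
-\frac{N_c}{24\pi^2f_\pi^2}\,\epsilon^{\rho\nu\alpha\beta}\left(iL_\nu L_\alpha L_\beta+\{F^L_{\nu\alpha}+\tfrac12F^R_{\nu\alpha},L_\beta\}\right).
$$

The sign is fixed by requiring that $F^{L,R}\to F^{L,R}+G$ reproduce Eq. (14), given that the Euclidean singlet current starts with $-\frac12f_\pi^2L_\mu$. It is the orientation used in Ref. [5].

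Collecting all terms, with $E=D_\mu L^\mu$, we obtain

$$
\boxed{\begin{aligned}
18M^2K^\rho={}&D^{R\rho}(9iMm_--3E)-D_\tau(2f_+-f_-+2C)^{\tau\rho}+i\big[L_\tau,(f_+-f_-+C)^{\tau\rho}\big]\\
&-\epsilon^{\rho\nu\alpha\beta}\big(2iL_\nu L_\alpha L_\beta+\{f_{+\nu\alpha},L_\beta\}\big).
\end{aligned}}\tag{17}
$$

The corresponding shift $\bar K$ of $J^R$ is minus the parity image of $K$. Parity reverses $L$, $f_-$, $m_-$ and $\epsilon$, and it exchanges $D$ and $D^R$.

The non-factorizable $\mathcal O(p^4)$ Lagrangian follows by substituting in Eq. (11)

$$
\boxed{\begin{aligned}
-4\,{\rm tr}_c\,J_\mu\otimes J_\mu&\to-18M^2f_\pi^2\,\xi\,(L_\rho\otimes K^\rho+K^\rho\otimes L_\rho),\\
-4\,{\rm tr}_c\,J_\mu\otimes J^R_\mu&\to-18M^2f_\pi^2\,\xi\,(L_\rho\otimes\bar K^\rho+K^\rho\otimes L_\rho),\\
-8\,{\rm tr}_c\,\mathcal S_+\otimes\mathcal S_-&\to-\tfrac16f_\pi^2\,\xi\;\Xi_{+\mu\nu}\otimes\Xi_{-\mu\nu}.
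\end{aligned}}\tag{18}
$$

The tensor product refers to flavor. The last line comes from $\mathcal S_\pm=-G\cdot\Xi_\pm/(96\pi^2M)$ and is left in Euclidean notation. No equation of motion has been used, so Eqs. (17) and (18) hold for arbitrary external fields.

### B. Low energy constants

We write the octet Lagrangian as $-\frac{G_F}{\sqrt2}V_{ud}V^*_{us}f_\pi^2\sum_iN_iW_i+{\rm h.c.}$, with the operators $W_i$ of Ref. [3] listed in Table I. This is the normalization of Ref. [5]. The constants of Ref. [3] are our $N_i$ divided by $g_8$.

We now take the external field to be the photon, so that $D_\mu\lambda=0$ and $[F^L,\lambda]=0$. Let $\chi_\pm=2B_0m_\pm$ with $B_0=-\langle\bar uu\rangle/f_\pi^2$, and let $\kappa=3M/B_0$. The equation of motion $E=\frac i2(\chi_--\frac13\langle\chi_-\rangle)$ gives

$$
9iMm_--3E=iZ,\qquad Z=\tfrac32(\kappa-1)\chi_-+\tfrac12\langle\chi_-\rangle .
$$

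Define $\mathcal R[X]=\langle\lambda\{L_\rho,X^\rho\}\rangle$. For antisymmetric $Y$, put $\hat Y^{\mu\nu}=\epsilon^{\mu\nu\alpha\beta}Y_{\alpha\beta}$. Partial integration and Eq. (2) give

$$
\begin{aligned}
\mathcal R[-D_\tau Y^{\tau\rho}]&=\tfrac12\langle\lambda\{(C-f_-)_{\mu\nu},Y^{\mu\nu}\}\rangle,\\
\mathcal R\big[i[L_\tau,Y^{\tau\rho}]\big]&=-i\langle\lambda\{Y^{\mu\nu},L_\mu L_\nu\}\rangle+2i\langle\lambda L_\mu Y^{\mu\nu}L_\nu\rangle,\\
\mathcal R\big[-\{\hat Y^{\rho\beta},L_\beta\}\big]&=\langle\lambda[\hat Y^{\mu\nu},L_\mu L_\nu]\rangle,\qquad \mathcal R[\epsilon^{\rho\nu\alpha\beta}L_\nu L_\alpha L_\beta]=0,\\
\mathcal R[iD^{R\rho}Z]&=\tfrac32(\kappa-1)(W_{12}-W_9)+(1-\tfrac\kappa2)W_{13}.
\end{aligned}
$$

The quark charges satisfy $e_q^2=\frac29+\frac13e_q$, which implies

$$
\langle\lambda F^L\cdot F^L\rangle=0,\qquad\langle\lambda\{F^L_{\mu\nu},F^{R\mu\nu}\}\rangle=\tfrac12W_{18},\qquad\langle\lambda F^R\cdot F^R\rangle=-\tfrac14W_{18}.
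$$

Let $W_0=\langle\lambda L_\mu L_\nu L^\mu L^\nu\rangle$, so that $\langle\lambda\,C\cdot C\rangle=2(W_2-W_0)$. Under $\mathcal R$, the second and third terms of Eq. (17) become, respectively,

$$
\begin{gathered}
4(W_2-W_0)+2W_{14}-3W_{16}-\tfrac54W_{18},\\
4W_0-2W_1-2W_2-W_{14}+2W_{15}+W_{16}-2W_{17}.
\end{gathered}
$$

The operator $W_0$ cancels in the sum. For $Q_3$ we obtain

$$
\begin{aligned}
18M^2\mathcal R[K]={}&2(W_2-W_1)+\tfrac32(\kappa-1)(W_{12}-W_9)+(1-\tfrac\kappa2)W_{13}\\
&+W_{14}+2W_{15}-2W_{16}-2W_{17}-\tfrac54W_{18}+\tfrac12W_{29}.
\end{aligned}\tag{19}
$$

Only the first and last terms of Eq. (17) have a flavor trace. For $Q_4$ and $Q_6$ they give

$$
\begin{aligned}
18M^2\langle\lambda L_\rho\rangle\langle K^\rho\rangle&=\tfrac34\kappa W_{13}-2(W_{28}+W_{30}),\\
18M^2\langle\lambda L_\rho\rangle\langle\bar K^\rho\rangle&=\tfrac34\kappa W_{13}+2(W_{28}+W_{30}).
\end{aligned}\tag{20}
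$$

For $Q_5$ we have, in Euclidean notation and with both indices contracted,

$$
-\Xi_+\cdot\Xi_-=5f_+^2+7\{f_+,C\}+8C^2+3[\tilde f_+,C].
$$

Therefore

$$
-\langle\lambda\,\Xi_+\cdot\Xi_-\rangle=16(W_2-W_0)+14W_{14}+\tfrac54W_{18}-\tfrac32W_{29}.\tag{21}
$$

To eliminate $W_0$ we use the Cayley–Hamilton relations

$$
2(W_0+W_1+W_2)=2W_3+2W_4+W',\qquad 4W_1+2W_2=2W_4+3W',
$$

where $W'=\langle\lambda L^2\rangle\langle L^2\rangle$. They give $W_2-W_0=\frac13(W_1+5W_2-3W_3-2W_4)$.

Inserting Eqs. (19)–(21) into Eq. (18) gives the corrections $\Delta N_i$ in Table I.

**Table I.** Non-factorizable corrections to the octet LECs. The last two columns are in units of $10^{-3}$ and use the inputs of Section V D.

| $i$ | $W_i$ | $\Delta N_i/\xi$ | $\Delta N_i$ | $N_i$ of Ref. [5] |
|---|---|---|---|---|
| 1 | $\langle\lambda L^2L^2\rangle$ | $2d_3+\frac89c_5$ | $-4.34$ | $0.57$ |
| 2 | $\langle\lambda L_\mu L^2L^\mu\rangle$ | $-2d_3+\frac{40}9c_5$ | $4.45$ | $16.91$ |
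| 3 | $\langle\lambda L_\mu L_\nu\rangle\langle L^\mu L^\nu\rangle$ | $-\frac83c_5$ | $-0.06$ | $0$ |
| 4 | $\langle\lambda L_\mu\rangle\langle L^\mu L^2\rangle$ | $-\frac{16}9c_5$ | $-0.04$ | $-6.18$ |
| 5–8, 10, 11 | terms containing $\chi_+$ | $0$ | $0$ | |
| 9 | $\langle\lambda[\chi_-,L^2]\rangle$ | $\frac32(\kappa-1)d_3$ | $1.64$ | |
| 12 | $\langle\lambda\chi_-^2\rangle$ | $-\frac32(\kappa-1)d_3$ | $-1.64$ | |
| 13 | $\langle\lambda\chi_-\rangle\langle\chi_-\rangle$ | $(\frac\kappa2-1)d_3-\frac34\kappa(d_4+c_6)$ | $0.72$ | |
| 14 | $i\langle\lambda\{f_+^{\mu\nu},L_\mu L_\nu\}\rangle$ | $-d_3+\frac73c_5$ | $2.23$ | |
| 15 | $i\langle\lambda L_\mu f_+^{\mu\nu}L_\nu\rangle$ | $-2d_3$ | $4.36$ | |
| 16 | $i\langle\lambda\{f_-^{\mu\nu},L_\mu L_\nu\}\rangle$ | $2d_3$ | $-4.36$ | |
| 17 | $i\langle\lambda L_\mu f_-^{\mu\nu}L_\nu\rangle$ | $2d_3$ | $-4.36$ | |
| 18 | $\langle\lambda(f_+\cdot f_+-f_-\cdot f_-)\rangle$ | $\frac54d_3+\frac5{24}c_5$ | $-2.72$ | |
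| 28 | $i\epsilon^{\mu\nu\alpha\beta}\langle\lambda L_\mu\rangle\langle L_\nu L_\alpha L_\beta\rangle$ | $2(d_4-c_6)$ | $5.26$ | $6.27$ |
| 29 | $\langle\lambda[\hat f_+^{\mu\nu}-\hat f_-^{\mu\nu},L_\mu L_\nu]\rangle$ | $-\frac12d_3-\frac14c_5$ | $1.08$ | |
| 30 | $\langle\lambda L_\mu\rangle\langle\hat f_+^{\mu\nu}L_\nu\rangle$ | $2(d_4-c_6)$ | $5.26$ | |
| 31 | $\langle\lambda L_\mu\rangle\langle\hat f_-^{\mu\nu}L_\nu\rangle$ | $0$ | $0$ | |

The same partial integrations give the 27-plet part of $\sum_ic_iQ_i$:

$$
\begin{aligned}
-f_\pi^2\,\xi\,d_{27}\Big[&\big((C-f_-)_{\mu\nu},(2f_+-f_-+2C)^{\mu\nu}\big)_{27}+2i\big(L_\rho,[L_\tau,(f_+-f_-+C)^{\tau\rho}]\big)_{27}\\
&+\tfrac32(\kappa-1)\Big((\chi_-,\chi_-)_{27}+2\big(L_\rho,[L^\rho,\chi_-]\big)_{27}\Big)\\
&-2\epsilon^{\rho\nu\alpha\beta}\big(L_\rho,\,2iL_\nu L_\alpha L_\beta+\{f_{+\nu\alpha},L_\beta\}\big)_{27}\Big].
\end{aligned}\tag{22}
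$$

For the eight 27-plet constants of Ref. [5] this means

$$
\begin{gathered}
\Delta N_2^{(27)}=-\Delta N_3^{(27)}=-\Delta N_4^{(27)}=\Delta N_{21}^{(27)}=2\,\Delta N_5^{(27)}=4\,\xi\,d_{27},\\
\Delta N_1^{(27)}=\Delta N_6^{(27)}=\Delta N_{20}^{(27)}=0 .
\end{gathered}\tag{23}
$$

The fourfold degeneracy found in Ref. [5] thus survives. The coefficient $N_5^{(27)}$ of $(L_\mu,\{L^\mu,L^2\})_{27}$, which vanishes there, becomes nonzero. The result for $Q_{\Delta S=2}$ is Eq. (22) with $d_{27}(X,Y)_{27}$ replaced by $\langle\lambda X\rangle\langle\lambda Y\rangle$.

### C. Checks and comparison with earlier results

Set $l=r=0$ and expand Eq. (17) in the meson fields. For a single $K^+$ of momentum $k$, the shift $L\to L+K$ multiplies the current by

$$
1+\frac{k^2}{6M^2}-\frac{m_s+m_u}{2M}.
$$

This agrees with the $\epsilon$-tensor part of Eq. (2.8) of Ref. [9].

For $K^+\to\pi^+$, let $P$ and $q$ be the sum and the difference of the meson momenta. The lowest-order vector $P^\rho$ is replaced by

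$$
P^\rho\left[1+\frac{P^2}{12M^2}+\frac{7q^2}{36M^2}-\frac{m_s+m_d+2m_u}{2M}\right]-q^\rho\,\frac{q\cdot P}{9M^2}.\tag{24}
$$

Applying the projection (16) to Eq. (2.9) of Ref. [9] reproduces all three momentum coefficients and the $m_u$ term.

The $m_s$ and $m_d$ terms differ, and a scaling argument tests them. For equal current masses $m_q$, the coefficient of $P^\rho$ at zero momentum comes from two meson vertices, each proportional to $M$, and a convergent loop with mass $M+m_q$. It is therefore $M^2/(M+m_q)^2\simeq1-2m_q/M$. Equation (24) satisfies this condition, whereas the preprint version of Ref. [9] gives $1-11m_q/(6M)$.

For the operator $Q_2-Q_1$, which has $d_4=-d_3=1$, the gluonic terms in Eqs. (24), (30) and (36) of Ref. [8] are equivalent to

$$
(\Delta N_{14},\Delta N_{15},\Delta N_{16},\Delta N_{18})=\xi\,(1,\,2,\,-2,\,-\tfrac54).
$$

All four agree with Table I. However, Ref. [8] has $N_{17}=0$, while we find $\Delta N_{17}=-2\xi$.

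One could remove this term and keep the other four by adding a multiple of $\tilde G_{\alpha\beta}\langle f_{-\alpha\tau}C_{\beta\tau}\rangle$ to Eq. (8). This changes $K^\rho$ by a multiple of $D_\tau C^{\tau\rho}+i[L_\tau,f_-^{\tau\rho}]$. The required multiple would halve the coefficient of $q^\rho\,q\cdot P$ in Eq. (24), which Ref. [9] confirms independently.

The anomalous couplings of the left-left operators come from the first line of Eq. (8), which these comparisons do not test. We have checked it in two ways.

First, take constant $L_\mu$ with $l_\mu=-\frac12L_\mu$. Then $f_+=-\frac12C$, and that line vanishes. We can also evaluate $b_3$ for $\hat p\hat q$ directly with anti-self-dual $G$, without using parity. The terms $V^3$, $(\mathcal DV)^2$, $VH\cdot H$ and $VG\cdot H$ then contribute $2$, $-4$, $\frac83$ and $-\frac23$ times $\frac1{16}\langle G\cdot C\,L^2\rangle$ to ${\rm sp}\langle b_3\rangle$. Their sum vanishes as required.

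Second, take one quark in a magnetic field $\mathcal B$ parallel to a constant axial field $a=L/2$. Its excited Landau levels have squared energies $2n\mathcal B+(\sqrt{p_z^2+M^2}\pm a)^2$. Euler–Maclaurin summation gives the term $a^2\mathcal B^2/(12\pi^2M^2)$ in the vacuum energy density. Its variation under $\mathcal B\to\mathcal B+G$ agrees with Eq. (8).

### D. Size of the corrections

The numbers in Table I are direct evaluations of the formulae. We take $\langle\frac{\alpha_s}\pi GG\rangle=0.012\ {\rm GeV}^4$ and the inputs of Ref. [5]: $f_\pi=93$ MeV, $M=300$ MeV and $\langle\bar uu\rangle=-(250\ {\rm MeV})^3$. The Wilson coefficients are the NDR values at 1 GeV for $\Lambda^{(4)}_{\overline{\rm MS}}=325$ MeV,

$$
(c_1,\dots,c_6)=(-0.509,\ 1.278,\ 0.013,\ -0.035,\ 0.008,\ -0.035),
$$

and we neglect $c_{9,10}$. Then $\xi=2.71\times10^{-3}$, $\kappa=0.50$, $d_3=-0.804$, $d_4=0.935$ and $d_{27}=0.461$.

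Adding the corrections to the values of Ref. [5] reverses the sign of $N_1$ and raises $N_{28}$ by more than 80%. It changes $N_2^{(27)}$ from $-15.6\times10^{-3}$ to $-10.6\times10^{-3}$. Three further consequences do not depend on the values of $M$ and the condensates.

1. The four-derivative octet constants enter $K\to3\pi$ through $N_1+N_2$ and $N_3$ [17]. We find $\Delta(N_1+N_2)=-2\Delta N_3=\frac{16}3c_5\xi$. The left-left operators, which produce the enhancement of $g_8$ in Eq. (15), drop out exactly.

2. For $Q_2-Q_1$, factorization gives equal values to the four anomalous couplings $8\pi^2N_{28}$, $32\pi^2N_{29}$, $\frac{16}3\pi^2N_{30}$ and $16\pi^2N_{31}$ [11]. Their corrections are $16\pi^2\xi\,(1,1,\frac23,0)$, so they cannot be absorbed into a common factor.

3. The electric amplitude of $K^+\to\pi^+\pi^0\gamma$ depends on $N_{14}-N_{15}-N_{16}-N_{17}$. For the left-left operators its correction is $-3d_3\xi$, three times the value without $N_{17}$.

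The first point bears on the data. The one-loop fit of Ref. [17] corresponds to $N_1+N_2\approx0.17$ in our normalization at the scale 0.77 GeV, up to a 27-plet admixture. Reference [5] gives $0.017$, and the new term adds only $10^{-4}$. The comparison is indicative, because the model does not fix the chiral renormalization scale. It does show that the leading non-factorizable condensate cannot close this gap.

## VI. Summary and Conclusions

We have derived the non-factorizable $\Delta S=1,2$ weak chiral Lagrangian of the $\chi$QM to order $\mathcal O(p^4)$, at first order in the gluon condensate. The general result is given by Eqs. (11), (17) and (18), and the LECs by Table I and Eq. (22). It extends Ref. [5] by gluonic terms of the same order in $N_c$ as the Fierz terms kept there, with external fields and quark masses included. It also completes the partial results of Refs. [8,9] and corrects them in two places.

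The corrections are not a rescaling of the factorized Lagrangian. They are large for $N_1$ and $N_{28}$, they split the anomalous couplings, and they nearly cancel in the four-derivative octet combinations measured in $K\to3\pi$.

These are results of the model at the lowest order of the condensate expansion. Meson loops and hard gluon exchange also contribute at order $N_c$ and are not included. Higher condensates are not suppressed by $1/N_c$, as Ref. [5] stresses. They have been studied at dimension six for $B_K$ [18], but we have not estimated them at $\mathcal O(p^4)$. That estimate requires the coefficient $b_4$ of the operator in Eq. (5) in a non-Abelian background.

## References

[1] G. Buchalla, A.J. Buras and M.E. Lautenbacher, *Rev. Mod. Phys.* **68** (1996) 1125.

[2] J. Kambor, J. Missimer and D. Wyler, *Nucl. Phys.* **B346** (1990) 17; G. Esposito-Farèse, *Z. Phys.* **C50** (1991) 255.

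[3] G. Ecker, J. Kambor and D. Wyler, *Nucl. Phys.* **B394** (1993) 101.

[4] E. Pallante, A. Pich and I. Scimemi, *Nucl. Phys.* **B617** (2001) 441; V. Cirigliano *et al.*, *Rev. Mod. Phys.* **84** (2012) 399.

[5] M. Franz, H.-Ch. Kim and K. Goeke, hep-ph/9903275.

[6] A. Pich and E. de Rafael, *Nucl. Phys.* **B358** (1991) 311.

[7] V. Antonelli, S. Bertolini, J.O. Eeg, M. Fabbrichesi and E.I. Lashin, *Nucl. Phys.* **B469** (1996) 143.

[8] C. Bruno and J. Prades, *Z. Phys.* **C57** (1993) 585. Equation numbers refer to hep-ph/9209231.

[9] S. Bertolini, J.O. Eeg, M. Fabbrichesi and E.I. Lashin, *Nucl. Phys.* **B514** (1998) 63. Equation numbers refer to hep-ph/9705244.

[10] E.I. Lashin, hep-ph/0308200.

[11] J. Bijnens, G. Ecker and A. Pich, *Phys. Lett.* **B286** (1992) 341.

[12] G. D'Ambrosio and J. Portolés, hep-ph/9711210.

[13] D.G.C. McKeon and C. Schubert, *Phys. Lett.* **B440** (1998) 101.

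[14] A.E.M. van de Ven, *Nucl. Phys.* **B250** (1985) 593; D.V. Vassilevich, *Phys. Rep.* **388** (2003) 279.

[15] L.S. Brown, R.D. Carlitz, D.B. Creamer and C. Lee, *Phys. Rev.* **D17** (1978) 1583.

[16] D. Espriu, E. de Rafael and J. Taron, *Nucl. Phys.* **B345** (1990) 22.

[17] J. Bijnens, P. Dhonte and F. Persson, hep-ph/0205341.

[18] A.E. Bergan, hep-ph/9608249.
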